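\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\newcommand{\PK}{\mathcal P_K^\sharp(G)}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The extension problem for space-time covariance functions and Gelfand pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Krein and Rudin, an isotropic covariance function on a Euclidean ball is the restriction of one on the whole space. We determine all homogeneous Riemannian manifolds $G/K$ of dimension at least two for which the corresponding theorem holds. They are the Euclidean spaces and the real, complex, quaternionic and octonionic hyperbolic spaces, with $K$ transitive on directions. For these spaces the theorem remains true after multiplication by any locally compact group.

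For a compact Gelfand pair the extension property fails on every ball which is not dense, and so on every proper spherical cap. A cap smaller than a hemisphere even carries a smooth isotropic covariance function whose germ at the origin is not that of a covariance function on the sphere.

As a consequence we find exactly those space-time windows, ball cross interval, on which all covariance functions have a spectral representation.
\end{abstract}

\section{Introduction}

Spatio-temporal data are collected in a bounded window, so they concern a covariance function only at bounded lags. The spectral descriptions of covariance functions require positive definiteness on the entire space. This applies to Schoenberg's expansions on spheres \cite{Sc}, to the criterion of Cressie, Huang and Gneiting \cite{CH}, \cite{Gn}, and to the theorem of Berg \cite{B} on products of Gelfand pairs, which unifies them. Such descriptions can reach all models on a window only if every covariance function on the window extends to a global one. The purpose of this paper is to decide when this happens.

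The classical positive answer is due to Krein \cite{Kr} for $n=1$ and to Rudin \cite{R2} in general. See \cite{GS} for its role in geostatistics.

\begin{thm}[Krein, Rudin]\label{thm:KR} Let $f:[0,2a)\to\R$ be continuous, and assume that the kernel $f(|x-y|)$ is positive definite on the open ball of radius $a$ in $\R^n$. Then $f$ has a continuous extension to $[0,\infty)$ for which this kernel is positive definite on $\R^n$.
\end{thm}

Without isotropy there is no such theorem. Calder\'on and Pepinsky \cite{CP} and Rudin \cite{R1} obtained counterexamples on squares from Hilbert's non-negative polynomials which are not sums of squares. Locally defined positive definite functions on Lie groups were studied by Jorgensen \cite{J}. Nussbaum \cite{N} took up the extension problem for the symmetric spaces of noncompact type and rank one. Porcu, Feng, Emery and Peron \cite{PFEP} proved versions of Theorem~\ref{thm:KR} for a Euclidean ball multiplied by a \emph{whole} Euclidean space or sphere. These results do not cover a cap of the sphere, or a window which is bounded in both space and time, and we know of no earlier classification of the spaces on which Theorem~\ref{thm:KR} is valid.

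Our main result is Theorem~\ref{thm:main}. It says that, among all homogeneous Riemannian manifolds of dimension at least two, Theorem~\ref{thm:KR} characterizes those which are isotropic and noncompact. On any other one there is an invariant covariance function on a ball which does not extend, however much the ball is shrunk afterwards. The sphere is as isotropic as $\R^n$, but it falls on the negative side.

Section 2 contains the notation and the known results which we use.

In Section 3 we state the main theorem. Its positive half is proved with an arbitrary locally compact group as a second factor, as in \cite{BPP} and \cite{B}. In view of \cite{R2}, \cite{N} and \cite{PFEP}, we claim novelty in this half only for the general second factor. We then show that isotropy is necessary.

Section 4 treats compact spaces, where the obstruction is the discreteness of the spectrum. We give an explicit counterexample on spherical caps. We then prove that for a compact Gelfand pair no ball has the extension property unless it is dense.

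In Section 5 we treat products and spaces of higher rank, for balls of every size. This leads to the complete answer for space-time windows, Corollary~\ref{thm:window}.

Two auxiliary results are proved in the Appendix.

\section{Positive definite functions on balls}

Throughout, $X$ is a connected Riemannian manifold of dimension $n$ with distance $d$, and $G$ is a closed group of isometries acting transitively on $X$. The stabilizer $K$ of a point $o$ is compact and $X=G/K$. We write $B(x,a)$ for open balls, $B_a=B(o,a)$, and $\Delta$ for the non-negative Laplace operator. The letters $c,C$ denote positive constants which may change from line to line.

A $K$-bi-invariant function $f$ on $G$ is also regarded as a $K$-invariant function on $X$, and as the $G$-invariant kernel
$$
f(x,y)=f(g^{-1}g'),\quad x=go,\ y=g'o.
$$
For a complex measure or an integrable function $u$ with compact support we put
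$$
Q_f(u)=\int\!\!\int f(x,y)\,d\overline u(x)\,du(y).
$$
The continuous bi-invariant positive definite functions on $G$ form the set $\PK$. We denote by $\mathcal P_a$ the set of continuous $K$-invariant functions $f$ on $B_{2a}$ whose kernel is positive definite on $B_a$. This means that $Q_f(u)\ge0$ for all $u$ supported in $B_a$. Two points at distance less than $2a$ lie in a ball of radius $a$, so all values of $f$ enter this condition.

The ball $B_a$ has the \emph{extension property} if each $f\in\mathcal P_a$ is the restriction of a function in $\PK$. We call $f\in\mathcal P_a$ \emph{strongly non-extendable} if no function in $\PK$ agrees with $f$ in a neighbourhood of $o$. If such an $f$ exists, then no ball $B_b$ with $b\le a$ has the extension property.

When $(G,K)$ is a Gelfand pair, $Z$ denotes the set of positive definite spherical functions. By the Bochner-Godement Theorem every $f\in\PK$ is the integral of $\varphi\in Z$ with respect to a finite positive measure, cf. \cite{W}. The product formula for spherical functions gives
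\begin{equation}\label{eq:Qphi}
Q_\varphi(u)=\Big|\int\varphi\,du\Big|^2,\quad \varphi\in Z,\ u\ \mbox{$K$-invariant}.
\end{equation}

\begin{prop}\label{thm:test} Let $(G,K)$ be a Gelfand pair. Let $P$ be an invariant differential operator of order $N$ on $X$ whose eigenvalue on each $\varphi\in Z$ is non-negative. If $f\in\mathcal P_a$ is of class $C^N$ near $o$ and $Pf(o)<0$, then $f$ is strongly non-extendable.
\end{prop}

\begin{proof} Let $v\in C_c^\infty(X)$ be real, and let $P^t$ be the transpose of $P$. We have
$$
\int\!\!\int F(x,y)\,v(x)\,P^tv(y)\,dx\,dy\ge0
$$
for $F\in Z$, and hence for $F\in\PK$. If $F=f$ near $o$ and $v$ has small support, the integral equals $Q_{Pf}(v)$. This tends to $Pf(o)$ when $v$ runs through an approximate identity at $o$.
\end{proof}

We call $X$ \emph{isotropic} if $K$ is transitive on the unit sphere $S$ of $T_oX$. Then $(G,K)$ is a Gelfand pair and the invariant kernels are the functions of the distance, so the choice of $G$ is immaterial. By the classification of Wang and Tits, an isotropic space is Euclidean or symmetric of rank one, cf. \cite[Chap. I, \S4]{H1}.

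The noncompact isotropic spaces are $\R^n$ and the hyperbolic spaces over the reals, the complex numbers, the quaternions and the octonions. For the latter we put $q=0,1,3,7$ respectively, and $\rho=(n-1+q)/2$. The metric is scaled so that the curvature is $-1$ if $q=0$ and fills $[-4,-1]$ otherwise. For $\R^n$ we put $\rho=0$. Let $\varphi(r;\mu)$ be the radial solution of $\Delta\varphi=\mu\varphi$ with $\varphi(0;\mu)=1$. We use three facts about these spaces.

(F1) The kernel $\varphi(d(x,y);\mu)$ is positive definite if and only if $\mu\in\{0\}\cup[\kappa,\infty)$. Here $\kappa=(q-1)n$ if $q=3$ or $7$, and $\kappa=0$ in all other cases. For the hyperbolic spaces this is Kostant's theorem \cite{Ko}, \cite{FK}.

(F2) For $v\in S$ let $b_v$ be the Busemann function of the ray from $o$ in direction $v$, and put $e_{\lambda,v}=\exp((i\lambda-\rho)b_v)$. Then, cf. \cite[Chap. III, \S1]{H2},
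\begin{equation}\label{eq:add}
\varphi(d(x,y);\lambda^2+\rho^2)=\int_S\overline{e_{\lambda,v}(x)}\,e_{\lambda,v}(y)\,dv,\quad\lambda\in\R.
\end{equation}

(F3) For every $b>0$ the Abel transform is a topological isomorphism from the radial functions in $C_c^\infty(B_b)$ onto the even functions in $C_c^\infty(-b,b)$, and it preserves convolution. This is the Paley-Wiener theorem, cf. \cite[Chap. IV, \S7]{H1}. For $\R^n$ the Abel transform is the Radon transform.

\medskip
We return to a general $X$. For $s>n/2$ let $h_s$ be the Mat\'ern kernel, {\em i.e.}, the kernel of $(1+\Delta)^{-s}$. It belongs to $\PK$, and it is of class $C^N$ for $N<2s-n$, cf. \cite{CGT}. The Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:CS}
\Big|\int\theta\,du\Big|^2\le Q_{h_s}(u)\,\|(1+\Delta)^{s/2}\theta\|_{L^2}^2,\quad\theta\in C_c^\infty(X).
\end{equation}

Finally, Motzkin's polynomial \cite{M}
$$
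M(t_1,t_2)=t_1^4t_2^2+t_1^2t_2^4-3t_1^2t_2^2+1
$$
is non-negative, but it is not a sum of squares of polynomials. The sums of squares of degree at most $2m$ form a closed cone. So if a real polynomial $P$ of degree at most $2m$ is not a sum of squares, there is a real linear functional $\Lambda$ on the polynomials of degree at most $2m$ such that
\begin{equation}\label{eq:Lam}
\Lambda(P)<0,\qquad\Lambda(|p|^2)>0\ \mbox{ for all complex $p\ne0$ of degree $\le m$}.
\end{equation}
Strict positivity is achieved by adding a small multiple of a Gaussian integral. Functionals of this kind were used for the moment problem in \cite{BCJ} and \cite{Sm}.

\section{The Krein-Rudin Theorem for homogeneous spaces}

\begin{thm}\label{thm:main} Let $X=G/K$ be a homogeneous Riemannian manifold of dimension $n\ge2$. The following conditions are equivalent:

(i) Every ball has the extension property.

(ii) There are arbitrarily small balls with the extension property.

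(iii) For every $a>0$, each $f\in\mathcal P_a$ agrees near $o$ with a function in $\PK$.

(iv) $X$ is isotropic and noncompact.
\end{thm}

\begin{proof} Condition (i) implies (ii) and (iii). Theorem~\ref{thm:pos} below, with the trivial group $L$, shows that (iv) implies (i). If (iv) fails, then Theorem~\ref{thm:aniso} or Proposition~\ref{thm:cap} provides a strongly non-extendable function, so (ii) and (iii) fail.
\end{proof}

\subsection{Products of isotropic spaces and locally compact groups}

\begin{thm}\label{thm:pos} Let $X$ be a noncompact isotropic space of dimension $n\ge1$, and let $L$ be a locally compact group. Let $f:[0,2a)\times L\to\C$ be a continuous function such that the kernel
$$
f(d(x,y),l^{-1}l')
$$
is positive definite on $B_a\times L$. Then $f$ has a continuous extension to $[0,\infty)\times L$ for which this kernel is positive definite on $X\times L$.
\end{thm}

\begin{proof} We follow Krein in extending a symmetric operator. The extension has to commute with $L$, and its spectrum has to avoid the gap in (F1).

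(i) \emph{The operator.} There is a Hilbert space spanned by vectors $\Phi(x,l)$, depending continuously on $(x,l)\in B_a\times L$, such that
$$
\la\Phi(y,l'),\Phi(x,l)\ra=f(d(x,y),l^{-1}l').
$$
The formula $\tau(l)\Phi(x,l')=\Phi(x,ll')$ defines a continuous unitary representation of $L$. For a finitely supported family $\Psi=(\psi_l)_{l\in L}$ in $C_c^\infty(B_a)$ put
$$
\Phi(\Psi)=\sum_l\int\psi_l(x)\Phi(x,l)\,dx.
$$
Differential operators act on each $\psi_l$. Isometries close to the identity keep the supports inside $B_a$ and preserve the inner products. Hence every Killing field $Y$ satisfies
\begin{equation}\label{eq:skew}
\la\Phi(Y\Psi),\Phi(\Psi')\ra=-\la\Phi(\Psi),\Phi(Y\Psi')\ra.
\end{equation}

Let $\mathcal D$ be the space of vectors $\Phi(\Psi)$ with all $\psi_l$ radial, and let $\mathcal H$ be its closure. Let $Y_1,\ldots,Y_n$ be the infinitesimal transvections belonging to an orthonormal basis of $T_oX$. On radial functions $\Delta=-\sum Y_j^2$. For radial $\Psi,\Psi'$ we therefore get
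$$
\la\Phi(\Delta\Psi),\Phi(\Psi')\ra=\sum_j\la\Phi(Y_j\Psi),\Phi(Y_j\Psi')\ra=\la\Phi(\Psi),\Phi(\Delta\Psi')\ra.
$$
It follows that $A\Phi(\Psi)=\Phi(\Delta\Psi)$ is a well-defined, symmetric and non-negative operator $A:\mathcal D\to\mathcal D$. It commutes with $\tau$.

\medskip
(ii) \emph{The gap.} We claim that
\begin{equation}\label{eq:gap}
\|A\xi\|^2\ge\kappa\la A\xi,\xi\ra,\quad\xi\in\mathcal D.
\end{equation}
Only $q=3$ and $q=7$ need proof. The argument is a local relative of Corlette's Bochner formula \cite{Co}.

Use quaternionic or octonionic coordinates $v=(v_1,v_2,\ldots)$ in $T_oX$, and let $V_v$ be the quaternionic or octonionic line through $v\in S$. The quadratic form $T(v)=|v_1|^2-|v_2|^2$ has trace zero, and on each $V_v$ it is a multiple of the squared norm. Put $D_T=\sum T_{ij}Y_iY_j$. The average of $D_{kT}^2$ over $k\in K$ is a $K$-invariant element of the enveloping algebra. All invariant differential operators on $X$ are polynomials in $\Delta$, so this element acts on radial functions as $p(\Delta)$ for a polynomial $p$.

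To find $p$, apply $D_T$ in both variables of \eqref{eq:add} and put $x=y=o$. By invariance the left side becomes $p(\lambda^2+\rho^2)$. On the right, $D_Te_{\lambda,v}(o)$ is the trace of $T$ against the Hessian of $e_{\lambda,v}$. The Hessian of $b_v$ at $o$ has the eigenvalue $0$ on $\R v$, the eigenvalue $2$ on the $q$-dimensional space $V_v\ominus\R v$, and the eigenvalue $1$ on $V_v^\perp$. Its trace against $T$ is thus $(q-1)T(v)$. With $z=i\lambda-\rho$ we obtain
$$
D_Te_{\lambda,v}(o)=z(z+q-1)T(v).
$$
Now $|z|^2=\lambda^2+\rho^2$ and $|z+q-1|^2=\lambda^2+\rho^2-\kappa$. Hence $p(\mu)=c\mu(\mu-\kappa)$ with $c>0$. For $\xi=\Phi(\Psi)\in\mathcal D$, Equation \eqref{eq:skew} gives
$$
c\la A(A-\kappa)\xi,\xi\ra=\int_K\|\Phi(D_{kT}\Psi)\|^2\,dk\ge0,
$$
which is \eqref{eq:gap}.

\medskip
(iii) \emph{The self-adjoint extension.} We take the Krein-von Neumann extension, in the factorized form of \cite{SS}. Let $\mathcal H_1$ be the Hilbert space obtained from $\mathcal D$ with the form $\la A\xi,\xi'\ra$, and let $[\xi]$ be the class of $\xi$. The operator $J[\xi]=A\xi$ from $\mathcal H_1$ to $\mathcal H$ is well defined, and $J^*\xi=[\xi]$ for $\xi\in\mathcal D$. So $J$ has a closure $\overline J$, and $\widetilde A=\overline JJ^*$ is a non-negative self-adjoint extension of $A$.

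The group $L$ acts unitarily on $\mathcal H_1$, and $J$ intertwines the two actions. Therefore $\widetilde A$ commutes with $\tau$. By \eqref{eq:gap} we have $J^*\overline J\ge\kappa$. The operators $\overline JJ^*$ and $J^*\overline J$ have the same non-zero spectrum, so the spectral measure $E$ of $\widetilde A$ is carried by $\{0\}\cup[\kappa,\infty)$. On this set $|\varphi(r;\mu)|\le1$.

\medskip
(iv) \emph{The extension of $f$.} For $0\le r<a$ let $\sigma_r$ be the normalized surface measure on the sphere of radius $r$ about $o$. Put $w(r)=\int\Phi(x,e_L)\,d\sigma_r(x)$. This is a continuous function with values in $\mathcal H$. We claim that
\begin{equation}\label{eq:w}
w(r)=\varphi(r;\widetilde A)w(0).
\end{equation}
Let $w_j=E([0,j])w$, and let $A_j=\widetilde AE([0,j])$, which is bounded. By the definition of $A$, the radial function $w_j$ satisfies $\Delta w_j=A_jw_j$ in $B_a$ in the sense of distributions. If $\omega(r)$ is the area of the sphere of radius $r$, this means that
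$$
w_j(r)=w_j(0)-\int_0^r\frac1{\omega(t)}\int_0^tA_jw_j(t')\,\omega(t')\,dt'\,dt.
$$
Iteration of this Volterra equation gives $w_j(r)=\varphi(r;A_j)w_j(0)$. Letting $j\to\infty$ we get \eqref{eq:w}.

Define
$$
F(r,l)=\la\tau(l)\varphi(r;\widetilde A)w(0),w(0)\ra,\quad r\ge0,\ l\in L.
$$
This function is continuous, and
$$
F(d(x_i,x_j),l_i^{-1}l_j)=\int\varphi(d(x_i,x_j);\mu)\,d\la E(\mu)\tau(l_j)w(0),\tau(l_i)w(0)\ra.
$$
By (F1) and Schur's product theorem, $F$ is positive definite on $X\times L$.

It remains to prove that $F=f$ for $r<2a$. Fix $l$ and put $\gamma=f(\cdot,l)-F(\cdot,l)$. For $r,r'<a$, the integral of $f(d(x,y),l)$ with respect to $\sigma_r\otimes\sigma_{r'}$ is $\la\tau(l)w(r),w(r')\ra$. By \eqref{eq:w} and the product formula, the corresponding integral of $F$ has the same value. Hence $\gamma$ annihilates all convolutions of two radial functions from $C_c^\infty(B_a)$.

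By (F3), $\gamma$ corresponds to an even distribution $\Gamma$ on $(-2a,2a)$ which annihilates $\psi\star\psi$ for all even $\psi\in C_c^\infty(-a,a)$. Take an even $\theta\in C_c^\infty(-\ep,\ep)$ with integral one. The choices $\psi=\theta$ and $\psi=\theta(\cdot-r)+\theta(\cdot+r)$, $|r|<a-\ep$, give $\Gamma\star\theta\star\theta(2r)=0$. Letting $\theta$ tend to the Dirac measure we get $\Gamma=0$, and so $\gamma=0$.
\end{proof}

\subsection{Spaces which are not isotropic}

\begin{thm}\label{thm:aniso} Assume that $n\ge2$ and that $X$ is not isotropic. Then $\mathcal P_a$ contains a strongly non-extendable function for some $a>0$.
\end{thm}

\begin{proof} Identify $T_oX$ with a $K$-invariant complement $\mathfrak p$ of the Lie algebra of $K$ in that of $G$. By Proposition~\ref{thm:poly} there is an even $K$-invariant polynomial $P\ge0$ on $\mathfrak p$ which is not a sum of squares. Choose $m$ with $\deg P\le2m-2$, and choose $\Lambda$ as in \eqref{eq:Lam}. After averaging, $\Lambda$ is invariant under $K$ and under $\xi\mapsto-\xi$. Then
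$$
W(x)=\sum_{k=0}^{2m}\frac{i^k}{k!}\Lambda(\la x,\xi\ra^k),\quad x\in\mathfrak p,
$$
is a real, even and $K$-invariant polynomial. The matrix of derivatives $\partial_x^\alpha\partial_y^\beta W(y-x)$ at $x=y=0$, with $|\alpha|,|\beta|\le m$, has the entries $\Lambda(\overline{(i\xi)^\alpha}(i\xi)^\beta)$. It is therefore strictly positive definite.

Let $\Log$ be the local inverse of $x\mapsto\exp(x)o$. For $R>0$ the function $F_R=W(R\Log(\cdot))$ is smooth and $K$-invariant near $o$, and its kernel is real and symmetric. In the chart $x\mapsto\exp(x/R)o$ this kernel is $W(z_R(x,y))$, where
$$
z_R(x,y)=R\Log\big(\exp(-x/R)\exp(y/R)o\big).
$$
As $R\to\infty$, $z_R(x,y)\to y-x$ with all derivatives, uniformly on compact sets. So the matrix of derivatives of $F_R$ is strictly positive definite for large $R$. Let $h=h_s$ with $s=m+(n+1)/2$, which is of class $C^{2m}$. By Proposition~\ref{thm:local},
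$$
f_R=F_R+h/R
$$
belongs to $\mathcal P_a$ for some $a=a(R)>0$.

Suppose that, for all large $R$, the function $f_R$ agrees near $o$ with some $\tilde f_R\in\PK$. Put $\gamma_R(x)=\tilde f_R(\exp(x/R))$ for $x\in\mathfrak p$. For each $x$ the function $t\mapsto\gamma_R(tx)$ is positive definite on $\R$ and of class $C^{2m}$ near $0$. It is thus the Fourier transform of a positive measure $\nu_{R,x}$ with
\begin{equation}\label{eq:mom}
\int t^k\,d\nu_{R,x}(t)=\Lambda(\la x,\xi\ra^k)+O(|x|^k/R),\quad 0\le k\le2m.
\end{equation}
In particular $\gamma_R(0)\le C$ and $\re(\gamma_R(0)-\gamma_R(x))\le C|x|^2$. Since
$$
\tilde f_R(\exp(-x/R)\exp(y/R))=\gamma_R(z_R(x,y)),
$$
the standard inequality for increments of a positive definite function gives
$$
|\gamma_R(x)-\gamma_R(y)|^2\le2\gamma_R(0)\re\big(\gamma_R(0)-\gamma_R(z_R(x,y))\big)\le C|z_R(x,y)|^2.
$$
On each compact set $|z_R(x,y)|\le C|x-y|$ for large $R$. Hence a sequence $\gamma_{R_j}$, $R_j\to\infty$, converges locally uniformly to a continuous function $\gamma$. The positive definite kernels $\gamma_{R_j}(z_{R_j}(x,y))$ converge to $\gamma(y-x)$. By Bochner's Theorem, $\gamma$ is the Fourier transform of a positive measure $\nu$ on $\mathfrak p$.

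The measures $\nu_{R_j,x}$ converge weakly to the image of $\nu$ under $\la x,\cdot\ra$, and their moments of order $2m$ are bounded. So \eqref{eq:mom} yields
$$
\int\la x,\xi\ra^k\,d\nu(\xi)=\Lambda(\la x,\xi\ra^k),\quad k\le2m-2.
$$
Powers of linear forms span the polynomials. Therefore $\Lambda(P)=\int P\,d\nu\ge0$, which contradicts \eqref{eq:Lam}. So some $f_R$ is strongly non-extendable.
\end{proof}

\section{Compact Gelfand pairs}

In this section $X$ is compact, and $G$ and $X$ carry their invariant probability measures. We begin with an explicit example. It is built from a two-valued approximate eigenfunction of $\Delta$, whose change of sign cannot be detected inside any one ball.

\begin{prop}\label{thm:cap} Let $X$ be compact and isotropic, $n\ge2$. Then $\mathcal P_a$ contains a smooth strongly non-extendable function for some $a>0$. For the unit sphere $\S^n$ this holds for every $a<\pi/2$.
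\end{prop}

\begin{proof} We may take $G$ to be the identity component of the isometry group. By the Cartan-Helgason theorem \cite[Chap. V, \S4]{H1}, the highest weights occurring in $L^2(X)$ are the non-negative integral multiples of one weight. The eigenvalues of $\Delta$ are $\mu(k)$, $k=0,1,\ldots$, where $\mu$ is a quadratic polynomial which increases on $[0,\infty)$ and has $\mu(0)=0$. Let $\zeta$ be a highest weight vector for $k=1$, with $\max|\zeta|=1$. Then $\Delta\zeta^k=\mu(k)\zeta^k$ for all $k$. On the sphere, $\zeta(x)=x_1+ix_2$ and $\mu(k)=k(k+n-1)$.

Where $\zeta\ne0$, the quotient $\Delta\zeta^\nu/\zeta^\nu$ is a polynomial in $\nu$. Hence every local branch satisfies $\Delta\zeta^\nu=\mu(\nu)\zeta^\nu$.

We choose $a$ and $0<\eta\le1/2$ with the following property.

(H) For every ball $B$ of radius $a$, the numbers $\zeta(x)$ with $x\in B$ and $|\zeta(x)|>1-\eta$ lie in an open half-plane bounded by a line through $0$.

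By uniform continuity, (H) holds for $\eta=1/2$ and small $a$. On the sphere it holds for each $a<\pi/2$ with $2\eta=\cos^2a$. Indeed, let $y$ be the centre of $B$. If $|\zeta(x)|>1-\eta$, the last $n-1$ coordinates of $x$ form a vector of length less than $\cos a$. So $x\cdot y>\cos a$ forces $\re(\overline{\zeta(y)}\zeta(x))>0$.

Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ below $1-3\eta/4$ and equal to $1$ above $1-\eta/2$. For $\nu=k+1/2$ and $d(x,y)<2a$ define
\begin{equation}\label{eq:example}
f(x,y)=\int_G\chi(|\zeta(gx)|)\,\chi(|\zeta(gy)|)\,\big(\overline{\zeta(gx)}\,\zeta(gy)\big)^\nu\,dg,
\end{equation}
using the principal value of the power. By (H) this kernel is smooth, and it is clearly invariant. Also by (H), for each $g$ there is a branch $\psi$ of $\chi(|\zeta|)\zeta^\nu$ on $gB_a$ such that the integrand equals $\overline{\psi(gx)}\psi(gy)$ for all $x,y\in B_a$. Hence $f\in\mathcal P_a$.

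The operator $P=(\Delta-\mu(k))(\Delta-\mu(k+1))$ has non-negative eigenvalues, and
$$
Pf(o)=\int_X\overline\psi\,P\psi\,dx,
$$
where the integrand does not depend on the local branch. On the set $|\zeta|>1-\eta/2$ the integrand is
$$
(\mu(\nu)-\mu(k))(\mu(\nu)-\mu(k+1))\,|\zeta|^{2\nu},
$$
which is at most $-|\zeta|^{2\nu}$ for large $k$. Elsewhere it is $O(\nu^4(1-\eta/2)^{2\nu})$. The set $|\zeta|>1-\eta/4$ has positive measure, so
$$
Pf(o)\le-c(1-\eta/4)^{2\nu}+C\nu^4(1-\eta/2)^{2\nu}.
$$
This is negative for large $k$, and Proposition~\ref{thm:test} applies.
\end{proof}

A different argument covers all radii and all compact Gelfand pairs. Note that $B_a$ is dense if and only if $a\ge\diam X$.

\begin{thm}\label{thm:compact} Let $(G,K)$ be a compact Gelfand pair with $n\ge1$. The following conditions are equivalent:

(i) $B_a$ has the extension property.

(ii) $B_a$ is dense in $X$.
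\end{thm}

\begin{proof} If $B_a$ is dense, each $f\in\mathcal P_a$ is defined on $X$, and it is positive definite there by continuity.

Assume now that $a<\diam X$, and put $U=B_a$. Its measure $|U|$ is less than one, and its boundary is a null set. For $\psi\in\PK$ let $A_\psi$ be the non-negative operator on $L^2(U)$ with kernel $\psi(x,y)$. Put
$$
\mathcal E(u)=\|u\|_{L^2}^2+Q_\psi(u),\qquad\lambda=\min\Big\{\mathcal E(u)\ \Big|\ u\in L^2(U),\ \int u=1\Big\}.
$$
The minimum is attained at a multiple $u_\psi$ of $(I+A_\psi)^{-1}1_U$, and $u_\psi$ is $K$-invariant. The function $\psi$ will be chosen below.

\medskip
(a) \emph{A family in $\mathcal P_a$.} For $0<\ep\le1$ let $k_\ep\in\PK$ be the kernel of $(1+\ep\Delta)^{-n}$. Let $\lambda_\ep$ be the infimum of $Q_{k_\ep+\psi}(u)$ over $u\in L^2(U)$ with $\int u=1$. Then
$$
f_\ep=k_\ep+\psi-\lambda_\ep\in\mathcal P_a.
$$
We have $Q_{k_\ep+\psi}\le\mathcal E$, so $\lambda_\ep\le\lambda$. We claim that $\lambda_\ep\to\lambda$ as $\ep\to0$.

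Choose admissible $u_\ep$ with $Q_{k_\ep+\psi}(u_\ep)\le\lambda_\ep+\ep$. These functions are bounded in the Sobolev space $H^{-n}$. Any weak limit $u$ along a sequence $\ep\to0$ is supported by $\overline U$ and has integral one. The form $Q_{k_\ep+\psi}$ is a sum of non-negative terms, one for each of the finite-dimensional eigenspaces of $\Delta$. Fatou's Lemma shows that $u\in L^2(U)$ and $\mathcal E(u)\le\liminf\lambda_\ep$ along this sequence. The claim follows.

\medskip
(b) \emph{The case $2a\ge\diam X$.} Take $\psi=0$, so that $\lambda=1/|U|>1$. Since $B_{2a}$ is dense, the only continuous extension of $f_\ep$ is $k_\ep-\lambda_\ep$. Its integral over $X$ is $1-\lambda_\ep$, which is negative for small $\ep$. So it is not positive definite.

\medskip
(c) \emph{The choice of $\psi$ when $2a<\diam X$.} We show that $\psi$ can be chosen so that
\begin{equation}\label{eq:cyclic}
\int\varphi\,u_\psi\ne0\quad\mbox{for all }\varphi\in Z.
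\end{equation}
Fix $\varphi\in Z$. A change of variables in $G\times G$ gives
$$
\ell_\varphi(\psi):=\int_U\int_U\varphi(x)\psi(x,y)\,dy\,dx=\int_X\psi(y)w(y)\,dy,\qquad w(y)=\int_{B_a\cap B(y,a)}\overline{\varphi(x)}\,dx.
$$
The function $w$ is continuous and $K$-invariant. We prove that it is not zero.

The unit vectors $v$ whose cut distance exceeds $2a$ form a non-empty open set $V$. Write $c_v$ for the geodesic from $o$ in direction $v$. Near the points $c_v(a)$, $v\in V$, the geodesic polar coordinates $(r,v)$ are real analytic, and $r=d(o,\cdot)$. The function $\varphi$ is real analytic and not zero. So there is a least $j\ge0$ such that $\partial_r^j\varphi(a,\cdot)$ does not vanish identically on $V$. Choose $v\in V$ where it does not vanish. Near $x_0=c_v(a)$ we have $\varphi=(a-r)^j\alpha$, with $\alpha$ continuous and $\alpha(x_0)\ne0$.

The only shortest geodesic from $o$ to $c_v(2a)$ is $c_v$. Hence the closed balls of radius $a$ about these two points meet only in $x_0$. As $t$ increases to $2a$, the non-empty open set $B_a\cap B(c_v(t),a)$ therefore shrinks to $x_0$. On this set $a-r>0$, so $w(c_v(t))\ne0$ for $t$ close to $2a$.

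The countable set $Z=\{\varphi_1,\varphi_2,\ldots\}$ is total in the $K$-invariant part of $L^2(X)$. So for each $\varphi$ there is an $i$ with $\ell_\varphi(\varphi_i)\ne0$. Let $\psi_0=\sum2^{-i}t_i\varphi_i$, where the $t_i$ are independent and uniform on $[0,1]$. Almost surely $\ell_\varphi(\psi_0)\ne0$ for all $\varphi\in Z$, and we fix such a $\psi_0$. Each function
$$
t\mapsto\int\varphi\,(I+tA_{\psi_0})^{-1}1_U,\quad t\ge0,
$$
is analytic, with derivative $-\ell_\varphi(\psi_0)\ne0$ at $t=0$. It has only countably many zeros. Thus \eqref{eq:cyclic} holds for $\psi=t\psi_0$ with $t$ outside a countable set.

\medskip
(d) \emph{Conclusion.} Let $\psi$ satisfy \eqref{eq:cyclic}. Suppose that every $f_\ep$ has an extension $\sum_{\varphi\in Z}c_\ep(\varphi)\varphi$ with $c_\ep(\varphi)\ge0$. By \eqref{eq:Qphi},
$$
\sum_{\varphi\in Z}c_\ep(\varphi)\Big|\int\varphi\,u_\psi\Big|^2=Q_{f_\ep}(u_\psi)\le\lambda-\lambda_\ep.
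$$
Hence $c_\ep(\varphi)\to0$ for each $\varphi$.

Take a $K$-invariant $\theta\in C_c^\infty(U)$ with $\theta\ne0$ and $\int\theta=0$. Writing $\Delta\varphi=\mu_\varphi\varphi$, we have
$$
\sum_{\varphi\in Z}c_\ep(\varphi)\,\mu_\varphi^2\Big|\int\varphi\,\theta\Big|^2=Q_{f_\ep}(\Delta\theta)\le\mathcal E(\Delta\theta).
$$
Only finitely many $\mu_\varphi$ lie below a given bound. It follows that
$$
Q_{f_\ep}(\theta)=\sum_{\varphi\in Z}c_\ep(\varphi)\Big|\int\varphi\,\theta\Big|^2\to0.
$$
On the other hand $Q_{f_\ep}(\theta)=Q_{k_\ep+\psi}(\theta)\to\mathcal E(\theta)>0$. This is a contradiction.
\end{proof}

\begin{rem} {\rm The theorem applies to spheres, projective spaces, Grassmannians, tori and their products, and to central functions on compact connected Lie groups. Together with Krein's theorem for the line, it also settles the case $n=1$ left out of Theorem~\ref{thm:main}.}
\end{rem}

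\section{Space-time windows}

Theorem~\ref{thm:aniso} concerns small balls. If the spherical functions vary in a two-parameter family, Motzkin's polynomial can be placed in a small piece of that family, and the size of the ball plays no role.

\begin{thm}\label{thm:rank2} Assume one of the following:

(a) $X=X_1\times X_2$ and $G=G_1\times G_2$, where both $X_j=G_j/K_j$ are noncompact and isotropic.

(b) $X$ is a symmetric space of noncompact type and rank at least two, and $G$ is the identity component of its isometry group.

Then $\mathcal P_a$ contains a strongly non-extendable function for every $a<\infty$.
\end{thm}

\begin{proof} In both cases $(G,K)$ is a Gelfand pair, and there are

\begin{itemize}
\item two invariant differential operators $D_1,D_2$ with real eigenvalues on $Z$, and
\item a Hilbert space valued function $e_t(x)$, smooth in $x\in X$ and in $t$ near $0\in\R^2$,
\end{itemize}
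such that $\varphi_t(x,y)=\la e_t(y),e_t(x)\ra$ is a spherical function with $D_j\varphi_t=t_j\varphi_t$.

In case (a) we take $D_j=\Delta_{X_j}-1-\rho_j^2$, and the tensor product of the functions in \eqref{eq:add} with $\lambda_j=\sqrt{1+t_j}$. In case (b) the formula \eqref{eq:add} holds with $\lambda\in\mathfrak a^*$ and the boundary of $X$ in place of $S$, cf. \cite[Chap. III, \S1]{H2}. Two algebraically independent real Weyl group invariants in $\lambda$ correspond to formally self-adjoint invariant operators. Near a generic $\lambda$ these invariants, minus constants, serve as coordinates $t_1,t_2$ on a plane through $\lambda$.

Choose $\Lambda$ as in \eqref{eq:Lam} with $P=M$ and $m=3$. For a smooth function $\gamma$ of $t$, let $\Lambda_\ep(\gamma)$ be the value of $\Lambda$ on the Taylor polynomial of degree $6$ of $t\mapsto\gamma(\ep t)$. Put $F_\ep(x,y)=\Lambda_\ep(\varphi_t(x,y))$, which is a smooth invariant Hermitian kernel.

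Let $u$ be supported in $B_a$, and let $E_\alpha$ be the Taylor coefficients of $t\mapsto\int e_t\,du$. Then
$$
Q_{F_\ep}(u)=\sum_{|\alpha|+|\beta|\le6}\ep^{|\alpha|+|\beta|}\Lambda(t^{\alpha+\beta})\la E_\alpha,E_\beta\ra.
$$
Put
$$
I^2=\sum_{|\alpha|\le3}\ep^{2|\alpha|}\|E_\alpha\|^2,\qquad J=\max_{|\beta|\le6}\|E_\beta\|.
$$
By \eqref{eq:Lam}, the terms with $|\alpha|,|\beta|\le3$ add up to at least $cI^2$. In every other term one index has length at least $4$ and the other at most $2$. For $\ep\le1$ we get
$$
Q_{F_\ep}(u)\ge cI^2-C\ep^4IJ\ge-C'\ep^8J^2.
$$
Let $h=h_s$ with $s$ so large that $h$ has as many derivatives as needed below. Apply \eqref{eq:CS} to the functions $\la\partial_t^\beta e_t|_{t=0},\xi\ra$, $\|\xi\|=1$, multiplied by a cut-off function which equals one on $B_a$. This gives $J^2\le CQ_h(u)$. Hence there is a constant $C$, independent of $\ep$, such that
$$
f=F_\ep+C\ep^8h\in\mathcal P_a.
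$$

The operator $P_\ep=M(D_1/\ep,D_2/\ep)$ has non-negative eigenvalues on $Z$. Since $P_\ep\varphi_t(o)=M(t/\ep)$, we have $P_\ep F_\ep(o)=\Lambda(M)$. Moreover $P_\ep h(o)=O(\ep^{-6})$. Thus
$$
P_\ep f(o)=\Lambda(M)+O(\ep^2),
$$
which is negative for small $\ep$. Proposition~\ref{thm:test} completes the proof.
\end{proof}

By a \emph{space-time covariance function} on a window $B_a\times(-b,b)$ we mean a continuous real positive definite kernel of the form $f(d(x,y),t'-t)$. It is automatically even in $t'-t$.

\begin{cor}\label{thm:window} Let $X$ be isotropic and let $0<a,b\le\infty$. The following conditions are equivalent:

(i) Every space-time covariance function on $B_a\times(-b,b)$ extends to one on $X\times\R$.

(ii) Either $B_a$ is dense in $X$, or $X$ is noncompact and $b=\infty$.
\end{cor}

\begin{proof} If $X$ is noncompact and $b=\infty$, we apply Theorem~\ref{thm:pos} with $L=\R$ and take the real part.

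If $B_a$ is dense, the kernel is positive definite on $X\times(-b,b)$. For $b<\infty$ we apply Theorem~\ref{thm:pos} to the time axis as the isotropic space, with $L=G$. The extension is positive definite on $\R\times G$ and constant on $\{0\}\times K$, so it is bi-invariant under $K$.

Suppose that (ii) fails. If $X$ is compact, Theorem~\ref{thm:compact} gives a counterexample which does not depend on time. If $X$ is noncompact, then $a$ and $b$ are finite and the window lies in a ball of $X\times\R$. Theorem~\ref{thm:rank2}(a) then gives a counterexample.
\end{proof}

Theorems~\ref{thm:pos}, \ref{thm:compact} and \ref{thm:rank2} also give the following.

\begin{cor} Let $X$ be an irreducible Riemannian symmetric space of dimension $n\ge2$, and let $G$ be the identity component of its isometry group. A ball has the extension property if and only if it is dense, or $X$ is noncompact of rank one.
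\end{cor}

\begin{rem} {\rm Consider a space which fails condition (iv) of Theorem~\ref{thm:main} and is covered by neither Theorem~\ref{thm:compact} nor Theorem~\ref{thm:rank2}. We have proved that all its sufficiently small balls lack the extension property. We have not decided whether a single large ball which is not dense can have it.}
\end{rem}

\section{Appendix}

We prove the two results used in Theorem~\ref{thm:aniso}. The first says that positivity of a finite matrix of derivatives gives positive definiteness on a small ball, once a little Mat\'ern noise is added.

\begin{prop}\label{thm:local} Let $F$ be a smooth $K$-invariant function near $o$ with Hermitian kernel. Assume that in some chart centred at $o$ the matrix
$$
\big(\partial_x^\alpha\partial_y^\beta F(0,0)\big)_{|\alpha|,|\beta|\le m}
$$
is strictly positive definite. Let $s=m+(n+1)/2$. For each $\delta>0$ there is an $a>0$ such that $F+\delta h_s\in\mathcal P_a$.
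\end{prop}

\begin{proof} Fix an integer $N$ with $2N\ge s$, and a small closed coordinate ball on which all $C^{2N}$-norms are taken. For a smooth function $\theta$ let $j\theta$ be its Taylor polynomial of degree $m$ at $0$. Let $\chi_a$ be a cut-off function which equals one on $B_a$, is supported in $B_{2a}$, and has derivatives of order $k$ of size $O(a^{-k})$.

If $\|\theta\|_{C^{2N}}\le1$, the function $\theta_a=\chi_a(\theta-j\theta)$ has derivatives of order $k\le2N$ of size $O(a^{m+1-k})$. By H\"older's inequality in the spectral theorem,
$$
\|(1+\Delta)^{s/2}\theta_a\|_{L^2}\le\|\theta_a\|_{L^2}^{1-s/2N}\,\|(1+\Delta)^N\theta_a\|_{L^2}^{s/2N}\le Ca^{m+1+n/2-s}=Ca^{1/2}.
$$

Let $u$ be supported in $B_a$. Write $u=u_0+u_1$, where the distribution $u_0$ is given by $u_0(\theta)=\int j\theta\,du$. Put
$$
I^2=\sum_{|\alpha|\le m}\Big|\int x^\alpha\,du\Big|^2,\qquad J^2=a\,Q_{h_s}(u).
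$$
Since $u_1(\theta)=\int\theta_a\,du$, the inequality \eqref{eq:CS} gives $|u_1(\theta)|\le CJ\|\theta\|_{C^{2N}}$.

Now expand $Q_F(u_0+u_1)$. By hypothesis $Q_F(u_0)\ge cI^2$. The mixed terms are bounded by $CIJ$. The estimate for $u_1$, applied in each variable, gives $|Q_F(u_1)|\le CJ^2$. Hence
$$
Q_F(u)\ge cI^2-CIJ-CJ^2\ge-C'a\,Q_{h_s}(u),
$$
where $C'$ does not depend on $a$. It suffices to take $a\le\delta/C'$.
\end{proof}

The second result transplants Motzkin's polynomial by rescaling at a smooth point. Arguments of this type are familiar in real algebraic geometry, cf. \cite{Sch}.

\begin{prop}\label{thm:poly} Let $n\ge2$, and let $K\subseteq O(n)$ be a compact group which is not transitive on the unit sphere. There is an even $K$-invariant polynomial $P\ge0$ on $\R^n$ which is not a sum of squares of polynomials.
\end{prop}

\begin{proof} The group $\pm K$ is not transitive either, since the connected sphere is not the union of two disjoint closed $K$-orbits. Invariant polynomials separate the orbits of a compact group. So there is an even $K$-invariant real polynomial $I_2$ which is not constant on the sphere. Put $I_1(\xi)=|\xi|^2$, and choose a unit vector $\xi_0$ at which the differentials $dI_1$ and $dI_2$ are linearly independent. The polynomials
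$$
P_\eta(\xi)=M\Big(\frac{I_1(\xi)-I_1(\xi_0)}\eta,\ \frac{I_2(\xi)-I_2(\xi_0)}\eta\Big),\quad\eta>0,
$$
are even, $K$-invariant, non-negative and of bounded degree. As $\eta\to0$,
$$
P_\eta(\xi_0+\eta\xi)\to M(dI_1(\xi),dI_2(\xi)).
$$
The limit restricts to $M$ on a suitable plane, so it is not a sum of squares. The sums of squares of bounded degree form a closed set. Hence $P_\eta$ is not a sum of squares for small $\eta$.
\end{proof}

\end{document}
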